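\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{abs}{Abstract}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\mathbb{DD}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title[A short proof of the panelization theorems]{A short proof of the panelization theorems for multi-centered deformation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abs}
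Dubouloz and Mayeux attach a deformation space to a chain of closed subschemes of any length. Under regularity conditions, they prove that it is isomorphic to each of its panels, which are iterated deformation spaces of shorter chains. We give a short proof of this result. Locally, the space and its panel are given by two subrings of one ring of fractions. Both are defined by the same formula, with controlled transforms in one case and strict transforms in the other. For chains cut out by regular sequences, the two transforms agree by an elementary lemma on the ring $A[x/d]$. This lemma replaces the theory of monomial ideals in the original proof, and it also applies to non-Noetherian schemes.
\end{abs}

\tableofcontents

\section*{Introduction}

This note gives a short, self-contained proof of the panelization theorems of Dubouloz and Mayeux \cite[Proposition 3.2, Theorems 3.7 and 3.10]{DM24}, in their full generality.

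For an ideal $M$ of a ring $A$, Verdier's deformation to the normal cone \cite{Ver76} is the spectrum of $A[t][M/t]$. For two ideals $M_1\subset M_2$, Rost's double deformation space \cite{Ro96} is, in the interpretation of Mayeux \cite{Ma24}, the spectrum of
\[
A[t_1,t_2]\Big[\frac{M_1}{t_1t_2},\frac{M_2}{t_2}\Big].
\]
Dubouloz and Mayeux extended this construction to chains $(X_i)_{i\in I}$ of any length, with arbitrary locally principal subschemes $D_i$ in place of the hyperplanes $t_i=0$. They compare the resulting space $\D_I$ with its \emph{panels} $\DD_J$. A panel is built in two stages: one deforms first along the indices in a subset $J\subset I$, and then along the remaining ones. They construct a morphism $\Theta_J:\DD_J\to\D_I$ and prove that it is an isomorphism under a condition called dilatation-regularity with respect to $J$. They also prove that it is an isomorphism for all $J$ when the $X_i$ and $D_i$ are locally defined by a regular sequence on a locally Noetherian scheme. For flags of smooth schemes, these spaces and their panels have since been used by D\'eglise, Feld and Jin \cite{DFJ26} in the study of coherent Gysin functoriality.

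In \cite{DM24}, the morphism $\Theta_J$ and its inverse are each obtained from a universal property, which is checked case by case. The inverse requires a kernel formula, proved by a multi-index expansion. The case of regular sequences is then reduced to the dilatation-regular case by means of an appendix, joint with Brochard, on ideals generated by monomials in a regular sequence. Such ideals are also studied in \cite{KS03}.

Our proof starts from an identity that needs no hypothesis. The space $\D_I$ is itself a two-stage space, whose second stage is centered on the \emph{controlled} transforms of the $X_i$, whereas the panel uses their \emph{strict} transforms. Thus $\Theta_J$ is given by an inclusion of rings, no inverse has to be constructed, and it only remains to compare the two transforms. For dilatation-regular data, the comparison follows from one inclusion involving the powers of a single ideal. For regular sequences we bypass dilatation-regularity, and with it all intersections of monomial ideals. Dividing one term of a permutable regular sequence by another produces a sequence of the same kind, so the controlled transforms have no torsion along the divisors.

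Several ingredients come from earlier work. The definitions are those of \cite{DM24}. Our controlled transform is, in another notation, the ideal in the kernel formula \cite[Proposition 2.15]{DM24}. The proof of Theorem \ref{thm:regular} is a shorter proof of that formula, and it retains the idea of separating the indices below a given one from those above it. The description of dilatations inside a localization, and the merging of several centers into one, are in \cite{Ma24}. The inclusion \eqref{eq:VV} is a condition of the type studied by Valabrega and Valla \cite{VV78}. The presentation of $A[x/d]$ behind Lemma \ref{lem:divide}, and its use with regular sequences, are classical; see Ratliff \cite{Ra65} and Davis \cite{Da67}. None of these results is assumed below. The only theorem quoted in Sections \ref{sec:prelim}--\ref{sec:panelization} is that regular sequences in a Noetherian local ring can be permuted.

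Section \ref{sec:prelim} fixes the conventions on dilatations. Section \ref{sec:spaces} recalls deformation spaces and panels and introduces the two transforms. Section \ref{sec:panelization} contains the basic identity (Proposition \ref{prop:identity}) and the isomorphism theorems (Theorems \ref{thm:regular} and \ref{thm:permutable}, Corollary \ref{cor:noetherian}). Section \ref{sec:VR} applies them to the spaces of Verdier--Rost type.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rings and divisors}
Rings are commutative and unital, and the zero ring is allowed. An element is \emph{regular} in a ring if multiplication by it is injective. A locally principal closed subscheme is a \emph{Cartier divisor} if its local equations are regular. The sum of closed subschemes is defined by the product of their ideals. An empty product of elements is $1$, and an empty product of ideals is the unit ideal.

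\subsection{Dilatations as rings of fractions}\label{subsec:dilatations}
Let $(M_i)_{i\in I}$ be a finite family of ideals of a ring $A$, let $(a_i)_{i\in I}$ be elements of $A$, and put $a=\prod_i a_i$. We write $M_i/a_i$ for the set of fractions $m/a_i$ with $m\in M_i$, and
\begin{equation}\label{eq:dilatation}
A[M_i/a_i : i\in I]\subset A[1/a]
\end{equation}
for the $A$-subalgebra generated by these sets. This algebra depends only on the ideals $M_i$ and $(a_i)$, and its formation commutes with localization of $A$. Given closed subschemes $Y_i$ and locally principal closed subschemes $E_i$ of a scheme $X$, the spectra of the corresponding algebras therefore glue to a scheme affine over $X$. It is the \emph{dilatation of $X$ with multi-center} $\{[Y_i,E_i]\}_{i\in I}$; see \cite[Corollary 2.16 and Section 3]{Ma24}. We take this description as the definition.

If $a$ is regular in an $A$-algebra $B$, there is at most one $A$-algebra homomorphism from \eqref{eq:dilatation} to $B$, because the image $b$ of $m/a_i$ must satisfy $a_ib=m$. All the $X$-morphisms constructed locally below are of this kind. They are therefore unique, and they glue.

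\section{Deformation spaces and their panels}\label{sec:spaces}

\subsection{Definitions}
For a subset $J$ of a totally ordered set, $J_{\geq i}$ and $J_{>i}$ denote the sets of elements of $J$ that are $\geq i$ and $>i$ respectively.

\begin{dfn}[{\cite[Definitions 2.1 and 2.2]{DM24}}]
Let $I$ be a finite totally ordered set. A \emph{deformation datum} $(X_i,D_i)_{i\in I}$ on a scheme $X$ consists of closed subschemes $X_i$, with $X_i\subset X_h$ for $h\leq i$, and of locally principal closed subschemes $D_i$. Its \emph{deformation space} $\D_I$ is the dilatation of $X$ with multi-center $\{[X_i,\sum_{s\geq i}D_s]\}_{i\in I}$.
\end{dfn}

From now on we fix a datum indexed by $I=\{1,\dots,n\}$ and a subset $J\subset I$, and we put $K=I\setminus J$. The ideal sheaves of $X_i$ and $D_i$ are denoted by $\cM_i$ and $\cI_i$. Let $\D_J$ be the deformation space of the datum $(X_j,D_j)_{j\in J}$ on $X$. For $i\in I$, let $(\D_J)_i$ be that of the datum $(X_j\cap X_i,D_j\cap X_i)_{j\in J}$ on $X_i$. As we check in the next subsection, the $(\D_J)_i$ form a decreasing chain of closed subschemes of $\D_J$.

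\begin{dfn}[{\cite[Definition 2.11]{DM24}}]
The \emph{panel} $\DD_J$ is the deformation space of the datum $\big((\D_J)_k,\,D_k\times_X\D_J\big)_{k\in K}$ on $\D_J$.
\end{dfn}

\subsection{Affine models, strict and controlled transforms}\label{subsec:affine}
Suppose that $X=\Spec A$, $X_i=V(M_i)$ and $D_i=V(d_i)$, so that $M_1\subset\dots\subset M_n$. Put
\[
p=\prod_{s\in J}d_s,\qquad p_i=\prod_{s\in J_{\geq i}}d_s,\qquad
q=\prod_{s\in K}d_s,\qquad q_i=\prod_{s\in K_{\geq i}}d_s .
\]
The coordinate rings of $\D_I$ and $\D_J$ are
\[
R_I=A[M_i/p_iq_i : i\in I]\subset A[1/pq],\qquad
R_J=A[M_j/p_j : j\in J]\subset A[1/p].
\]
The next lemma lets all indices run over $I$, however $J$ and $K$ are interlaced.

\begin{lem}\label{lem:padding}
We have $R_J=A[M_i/p_i : i\in I]$.
\end{lem}

\begin{proof}
If $J_{\geq i}$ is empty, then $p_i=1$. Otherwise its least element $j$ satisfies $p_i=p_j$ and $M_i\subset M_j$. In both cases $M_i/p_i\subset R_J$.
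\end{proof}

\begin{dfn}
For $i\in I$, the \emph{controlled transform} and the \emph{strict transform} of $M_i$ are, respectively, the following ideals of $R_J$:
\[
C_i=\sum_{h\leq i}(M_h/p_h)R_J,\qquad N_i=R_J\cap M_iA[1/p].
\]
\end{dfn}

The names are borrowed from resolution of singularities. Both families increase with $i$, and
\[
M_iR_J\subset C_i\subset N_i .
\]
The homomorphism $R_J\to (A/M_i)[1/p]$ has kernel $N_i$, and its image is by definition the coordinate ring of $(\D_J)_i$. Hence $(\D_J)_i$ is the closed subscheme $V(N_i)$ of $\D_J$, and the coordinate ring of the panel is
\[
B_J=R_J[N_k/q_k : k\in K]\subset R_J[1/q]\subset A[1/pq].
\]
The last inclusion holds because localization is exact.

\section{Panelization}\label{sec:panelization}

\subsection{The panelization morphism as an inclusion}
The following statement contains \cite[Proposition 3.2]{DM24}. It requires no assumption on the datum.

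\begin{prop}\label{prop:identity}
In the notation of Subsection \ref{subsec:affine}, we have, as subrings of $A[1/pq]$,
\begin{equation}\label{eq:identity}
R_I=R_J[C_k/q_k : k\in K]\ \subset\ R_J[N_k/q_k : k\in K]=B_J .
\end{equation}
Consequently, for a datum on any scheme $X$, there are unique $X$-morphisms $\Theta_J:\DD_J\to\D_I$ and $\D_I\to\D_J$. Their composite is the structure morphism of the panel, and $\Theta_J$ is an isomorphism over $X\setminus\bigcup_i D_i$.
\end{prop}

\begin{proof}
Lemma \ref{lem:padding}, applied to the ring $R_J$, the chain $(C_i)_{i\in I}$ and the subset $K$, gives
\[
R_J[C_k/q_k : k\in K]=R_J[C_i/q_i : i\in I].
\]
As an $A$-algebra, this ring is generated by the sets $M_h/p_h$ and $M_h/p_hq_i$ for $h\leq i$ in $I$. Since $q_i$ divides $q_h$, both sets lie in $M_h/p_hq_h$, which is the set obtained for $i=h$. The ring is therefore $R_I$. The inclusion in \eqref{eq:identity} follows from $C_k\subset N_k$.

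By Subsection \ref{subsec:dilatations}, the homomorphisms $R_J\to R_I\subset B_J$ are unique and glue. Finally, $R_I$ and $B_J$ both become $A[1/pq]$ when $pq$ is inverted.
\end{proof}

In particular, \emph{$\Theta_J$ is an isomorphism as soon as, locally on $X$, we have $N_k\subset C_k$ for all $k\in K$.}

\begin{ex}
Take $A=\mathbb{Z}[t_1,t_2,x]$, $d_i=t_i$, $M_1=(x^2)$, $M_2=(x)$ and $J=\{2\}$, as in \cite[Example 3.4]{DM24}. With $u=x/t_2$, we find $R_J=\mathbb{Z}[t_1,t_2,u]$, $C_1=(t_2u^2)$ and $N_1=(u^2)$. Here \eqref{eq:identity} is the proper inclusion $R_J[t_2u^2/t_1]\subset R_J[u^2/t_1]$. Some hypothesis is thus needed for $\Theta_J$ to be an isomorphism.
\end{ex}

\subsection{Panelization of dilatation-regular data}
We recall the hypotheses of \cite[Assumption 3.1 and Definition 3.5]{DM24}, writing powers of ideals as products with repeated factors.

\begin{assum}\label{assum:cartier}
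Each $D_s$ restricts to a Cartier divisor on each $X_i$, for $s,i\in I$.
\end{assum}

\begin{dfn}
A datum satisfying Assumption \ref{assum:cartier} is \emph{dilatation-regular with respect to $J$} if the following conditions hold for every $k\in K$ with $J_{>k}\neq\emptyset$.
\begin{itemize}
\item[$(R_1)$] For $r\geq1$ and $j_1\leq\dots\leq j_r$ in $J_{>k}$,
\[
(\cM_{j_1}\cM_{j_2}\cdots\cM_{j_r})\cap\cM_k=\cM_k\cM_{j_2}\cdots\cM_{j_r}.
\]
\item[$(R_2)$] Let $e$ run over a finite set. Let each $\mathcal{P}_e$ be a product of ideals $\cM_j$ with $j\in J_{>k}$, and each $\mathcal{Q}_e$ a product of ideals $\cI_j$ with $j\in J$, where empty products and repetitions are allowed. Then
\[
\Big(\sum_e\mathcal{P}_e\mathcal{Q}_e\Big)\cap\cM_k=\sum_e(\mathcal{P}_e\cap\cM_k)\mathcal{Q}_e .
\]
\end{itemize}
\end{dfn}

\begin{thm}[{\cite[Theorem 3.7]{DM24}}]\label{thm:regular}
If a deformation datum on a scheme $X$ satisfies Assumption \ref{assum:cartier} and is dilatation-regular with respect to $J$, then $\Theta_J:\DD_J\to\D_I$ is an isomorphism.
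\end{thm}

\begin{proof}
We work in the affine setting, fix $k\in K$, and show that $N_k\subset C_k$. For $j\in J_{>k}$, write $p_k=c_jp_j$, where $c_j$ is the product of the $d_s$ with $s\in J$ and $k<s<j$. Put
\[
\fb=(p_k)+\sum_{j\in J_{>k}}c_jM_j .
\]
Then
\begin{equation}\label{eq:VV}
\fb^m\cap M_k\subset M_k\fb^{m-1}\qquad\text{for all } m\geq1 .
\end{equation}
Indeed, $\fb=A$ if $J_{>k}$ is empty. Otherwise, expanding $\fb^m$ and applying $(R_2)$ and then $(R_1)$ gives
\[
\fb^m\cap M_k=p_k^mM_k+\sum_{r=1}^m\ \sum_{j_1\leq\dots\leq j_r}p_k^{m-r}(c_{j_1}M_k)(c_{j_2}M_{j_2})\cdots(c_{j_r}M_{j_r})\subset M_k\fb^{m-1}.
\]

Let $f\in N_k$. The generators $M_j/p_j$, $j\in J$, of $R_J$ lie in $C_k$ for $j<k$, and in $\fb/p_k$ for $j>k$. Since $1\in\fb/p_k\subset R_J$, we can write $f=c+g/p_k^m$ with $c\in C_k$, $m\geq1$ and $g\in\fb^m$. As $f-c\in N_k$, the element $g$ vanishes in $(A/M_k)[1/p]$. Hence $g\in M_k$, by Assumption \ref{assum:cartier}. Now \eqref{eq:VV} gives $g/p_k^m\in(M_k/p_k)(\fb/p_k)^{m-1}\subset C_k$, and so $f\in C_k$.
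\end{proof}

\subsection{Panelization of data defined by regular sequences}
This subsection does not use dilatation-regularity or Theorem \ref{thm:regular}.

\begin{dfn}
A finite sequence in a ring is \emph{permutable} if each of its terms is regular modulo the ideal generated by any subfamily, possibly empty, of the other terms.
\end{dfn}

The sequence may generate the unit ideal. Permutability is preserved by localization, by reordering or deleting terms, and by inserting terms equal to $1$.

\begin{lem}\label{lem:divide}
If $(d,x,z_1,\dots,z_m)$ is permutable in a ring $A$, then $(d,x/d,z_1,\dots,z_m)$ is permutable in $A[x/d]\subset A[1/d]$.
\end{lem}

\begin{proof}
Let $S$ be the quotient of $A$ by some of the $z_i$, possibly none, and put $S'=S[T]/(dT-x)$. Suppose that $df=(dT-x)g$ in $S[T]$. Since $x$ is regular in $S/(d)$, we have $g=dg'$ for some $g'$. Since $d$ is regular in $S$, it follows that $f=(dT-x)g'$. Thus $d$ is regular in $S'$, and $S'$ embeds in $S'[1/d]=S[1/d]$ by $T\mapsto x/d$.

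Taking $S=A$ identifies $A[x/d]$ with $A[T]/(dT-x)$. The quotients of this ring by subfamilies of $(d,T,z_1,\dots,z_m)$ are therefore, for the various $S$, the rings
\[
S'\subset S[1/d],\qquad S'/(T)=S/(x),\qquad S'/(d)=\big(S/(d,x)\big)[T],\qquad S'/(d,T)=S/(d,x).
\]
The remaining $z_i$ are regular in $S$, $S/(x)$ and $S/(d,x)$, hence in all four rings. The element $d$ is regular in the first two. The element $T$ is regular in the third, and also in the first because $x$ is regular in $S$.
\end{proof}

\begin{thm}\label{thm:permutable}
Let $(X_i,D_i)_{i\in I}$ be a deformation datum on an arbitrary scheme $X$. Suppose that for each $y\in X$ there are a permutable sequence $(d_1,\dots,d_n,x_1,\dots,x_r)$ in $\cO_{X,y}$ and integers $0\leq r_1\leq\dots\leq r_n=r$ such that
\[
\cI_{i,y}=(d_i)\quad\text{and}\quad\cM_{i,y}=(x_1,\dots,x_{r_i})\qquad\text{for all } i\in I .
\]
Then Assumption \ref{assum:cartier} holds, and $\Theta_J$ is an isomorphism for every $J\subset I$.
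\end{thm}

\begin{proof}
Both assertions can be tested after localization, so we take $A=\cO_{X,y}$. Each $d_s$ is regular modulo each $M_i$ by hypothesis, which is the first assertion.

For $1\leq\ell\leq r$, put $u_\ell=x_\ell/p_h$, where $h$ is the least index with $\ell\leq r_h$. Since $p_i$ divides $p_h$ for $i\geq h$, Lemma \ref{lem:padding} and the definition of $C_i$ give
\[
R_J=A[u_1,\dots,u_r],\qquad C_i=(u_1,\dots,u_{r_i}).
\]
Inside $A[1/p]$, we can pass from $A$ to $R_J$, and from the $x_\ell$ to the $u_\ell$, in finitely many steps. Each step divides one of the last $r$ terms of the sequence by one $d_j$ and adjoins the quotient to the ring. By Lemma \ref{lem:divide}, the sequence $(d_1,\dots,d_n,u_1,\dots,u_r)$ is permutable in $R_J$. In particular, $p$ is regular in $R_J/C_i$. But any $f\in N_i$ satisfies $p^mf\in M_iR_J\subset C_i$ for some $m$. Hence $N_i=C_i$, and Proposition \ref{prop:identity} concludes the proof.
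\end{proof}

\begin{cor}[{\cite[Theorem 3.10]{DM24}}]\label{cor:noetherian}
Let $X$ be locally Noetherian. Suppose that for each $y\in X$, the maximal ideal of $\cO_{X,y}$ contains a regular sequence, possibly empty, made up of a family $x$ and a family $(d_i)_{i\in I'}$ with $I'\subset I$, such that:
\begin{enumerate}
\item for some $0\leq i_0\leq n$, the ideals $\cM_{i,y}$ with $i\leq i_0$ are generated by nested, possibly empty, subfamilies of $x$, and the other $\cM_{i,y}$ are the unit ideal;
\item $\cI_{i,y}=(d_i)$ for $i\in I'$, and $\cI_{i,y}=(1)$ for $i\notin I'$.
\end{enumerate}
Then Assumption \ref{assum:cartier} holds, and $\Theta_J$ is an isomorphism for every $J\subset I$.
\end{cor}

\begin{proof}
A regular sequence in the maximal ideal of a Noetherian local ring is regular in any order \cite[Corollary to Theorem 16.3]{Mat86}, so it is permutable. Order $x$ so that the nested subfamilies are initial segments, delete the unused terms, and append the term $1$ if $i_0<n$. Put $d_i=1$ for $i\notin I'$. The resulting sequence is as in Theorem \ref{thm:permutable}.
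\end{proof}

\begin{rmk}
The proof of Theorem \ref{thm:permutable} shows that the datum on $\D_J$ which defines the panel again satisfies the hypothesis of that theorem. The panel can therefore be panelized in its turn. For $J=I$, the proof shows that $(d_1,\dots,d_n)$ is permutable in $R_I$. Hence, for $S\subset I$ and $i\notin S$, the pullback of $D_i$ to the stratum $\D_I\times_X\bigcap_{s\in S}D_s$ is a Cartier divisor. This property is imposed as a separate hypothesis in \cite[Proposition 4.3]{DM24}.
\end{rmk}

\section{Deformation space of a chain of regular immersions}\label{sec:VR}

Let $Z_n\subset\dots\subset Z_1\subset Z_0$ be closed immersions of schemes. On $X=\mathbb{A}^n_{Z_0}$, with coordinates $t_1,\dots,t_n$, consider the datum $X_i=\mathbb{A}^n_{Z_i}$, $D_i=V(t_i)$. Its deformation space is denoted by $\Def((Z_i)_{i\in I},Z_0)$. For $n=1$ and $n=2$, these are the spaces of Verdier and Rost.

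Closed immersions between schemes smooth over a common base are regular \cite[Tag 067U]{Stacks}. The next statement therefore contains \cite[Theorem 5.7]{DM24}.

\begin{cor}
Suppose that $Z_0$ is locally Noetherian and that each $Z_i\subset Z_{i-1}$ is a regular immersion. For every partition $I=J\sqcup K$, there is a unique isomorphism of $\mathbb{A}^n_{Z_0}$-schemes
\[
\Def\Big(\big(\Def((Z_j\cap Z_k)_{j\in J},Z_k)\big)_{k\in K},\ \Def((Z_j)_{j\in J},Z_0)\Big)\xrightarrow{\ \sim\ }\Def((Z_i)_{i\in I},Z_0).
\]
\end{cor}

\begin{proof}
The formation of \eqref{eq:dilatation} commutes with adjoining the indeterminates $t_k$, $k\in K$. So $\D_J$ and $(\D_J)_k$ are the affine spaces with these coordinates over $\Def((Z_j)_{j\in J},Z_0)$ and $\Def((Z_j\cap Z_k)_{j\in J},Z_k)$. The left-hand side is thus $\DD_J$.

Let $z\in Z_0$, and let $i_0$ be the largest index with $z\in Z_{i_0}$. For $1\leq i\leq i_0$, lift to $\cO_{Z_0,z}$ a regular sequence defining $Z_i$ in $Z_{i-1}$ at $z$. The concatenation $x$ of these lifts is a regular sequence in the maximal ideal, hence is permutable. Append $1$ to it if $i_0<n$. Then $(t_1,\dots,t_n,x)$ is permutable in $\cO_{Z_0,z}[t_1,\dots,t_n]$, hence in the local rings of $X$ above $z$, and Theorem \ref{thm:permutable} applies.
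\end{proof}

\begin{rmk}
For the data of this section, with an arbitrary chain $(Z_i)$, the equality of the two transforms is also necessary. Indeed, for affine $Z_0$ we have $R_J=R'[t_k : k\in K]$, and $C_k$ and $N_k$ are extended from ideals of $R'$. Let $(E_k)_{k\in K}$ be any increasing chain of ideals of $R'$. In the ring $R_J[E_kR_J/q_k : k\in K]$, a product of generators with a negative exponent of $t_k$ has a factor in $E_h/q_h$ for some $h\leq k$. So for $f\in R'$, the fraction $f/q_k$ lies in this ring exactly when $f\in E_k$, and the ring determines the chain. By \eqref{eq:identity}, $\Theta_J$ is then an isomorphism if and only if $C_k=N_k$ for all $k\in K$.
\end{rmk}

\begin{thebibliography}{DFJ26}

\bibitem[Da67]{Da67} E.~D. Davis, \emph{Ideals of the principal class, $R$-sequences and a certain monoidal transformation}, Pacific J. Math. \textbf{20} (1967), 197--205.

\bibitem[DFJ26]{DFJ26} F. D\'eglise, N. Feld and F. Jin, \emph{Homotopy coherent Gysin functoriality}, arXiv:2605.01855.

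\bibitem[DM24]{DM24} A. Dubouloz and A. Mayeux, \emph{A polyptych of multi-centered deformation spaces}, arXiv:2411.15606. Numbering refers to the version with three appendices, one of them joint with S. Brochard.

\bibitem[KS03]{KS03} K. Kiyek and J. St\"uckrad, \emph{Integral closure of monomial ideals on regular sequences}, Rev. Mat. Iberoam. \textbf{19} (2003), 483--508.

\bibitem[Mat86]{Mat86} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Ma24]{Ma24} A. Mayeux, \emph{Multi-centered dilatations, congruent isomorphisms and Rost double deformation space}, arXiv:2303.07712.

\bibitem[Ra65]{Ra65} L.~J. Ratliff, Jr., \emph{Two notes on locally Macaulay rings}, Trans. Amer. Math. Soc. \textbf{119} (1965), 399--406.

\bibitem[Ro96]{Ro96} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

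\bibitem[VV78]{VV78} P. Valabrega and G. Valla, \emph{Form rings and regular sequences}, Nagoya Math. J. \textbf{72} (1978), 93--101.

\bibitem[Ver76]{Ver76} J.-L. Verdier, \emph{Le th\'eor\`eme de Riemann--Roch pour les intersections compl\`etes}, Ast\'erisque \textbf{36--37} (1976), 189--228.

\end{thebibliography}

\end{document}
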